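\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\RCD}{\operatorname{RCD}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the RCD structure of singular K\"ahler spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A singular K\"ahler metric with bounded Nash entropy and a lower Ricci bound on a log terminal projective variety $X$ defines a non-collapsed RCD space homeomorphic to $X$. This was proved by Fu--Guo--Song in complex dimension three and by Guo--Song--Sturm in general. We give a short proof in all dimensions, including the uniform gap for the volume density at singular points. The RCD condition comes from two integrations by parts on the regular part of $X$. The homeomorphism comes from a Moser--Trudinger inequality for distance functions.
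\end{abstract}

\maketitle

\section{Introduction}

The work of Yau \cite{Y}, Ko\l odziej \cite{Ko} and Eyssidieux--Guedj--Zeriahi \cite{EGZ} on complex Monge--Amp\`ere equations produces canonical K\"ahler metrics on the regular parts of many singular varieties. These metrics are incomplete. One would like to know that a Ricci lower bound survives, in the synthetic sense, on the metric completion, and that the completion is the variety itself. Song \cite{S} identified the completion for K\"ahler--Einstein metrics on varieties with crepant singularities. Sz\'ekelyhidi \cite{Sz1} and Guo--Song \cite{GS} obtained RCD structures when there are smooth approximations with suitable curvature bounds.

Let $X$ be an $n$-dimensional projective variety with log terminal singularities, and let $X^\circ$ be its regular part. We write $d^c=\frac{\sqrt{-1}}{2}(\dbar-\partial)$, so that $dd^c=\sqrt{-1}\partial\dbar$.

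\begin{definition}
A singular K\"ahler metric with bounded potential is a current $\omega=\theta+dd^c\varphi$ that is a smooth K\"ahler metric on $X^\circ$, where $\theta$ is a smooth K\"ahler form on $X$ and $\varphi$ is a bounded $\theta$-plurisubharmonic function. We denote by $(\hat X,d)$ the metric completion of $(X^\circ,\omega)$, and by $\mu$ the measure $\omega^n/n!$ on $X^\circ$, extended by zero.
\end{definition}

The class of $\theta$ need not be rational. Our first goal is a direct proof of the following theorem.

\begin{theorem}\label{thm1}
Let $\omega$ be a singular K\"ahler metric with bounded potential on $X$, and suppose that $\ric(\omega)\geq\lambda\omega$ on $X^\circ$ for some $\lambda\in\R$. Then the following hold.
\begin{enumerate}
\item $\omega\geq c\theta$ for some $c>0$.
\item $(\hat X,d,\mu)$ is a compact non-collapsed $\RCD(\lambda,2n)$ space.
\item The identity of $X^\circ$ extends to a homeomorphism $\iota:\hat X\to X$.
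\end{enumerate}
\end{theorem}

Let $\B_r$ be the ball of radius $r$ about $0\in\C^n$, and let $|\cdot|$ denote Lebesgue measure. The volume density at $p\in\hat X$ is
$$\nu(p)=\lim_{r\to0}\frac{\mu(B(p,r))}{|\B_r|}.$$

\begin{theorem}\label{thm2}
There exists $\epsilon=\epsilon(n)>0$ such that, in the setting of Theorem \ref{thm1}, $\nu(p)\leq1-\epsilon$ for all $p\in\hat X\setminus X^\circ$. In particular, the metric regular set of $\hat X$ is $X^\circ$.
\end{theorem}

Fu--Guo--Song \cite{FGS} consider the class $\mathcal{RK}(X)$ of singular K\"ahler metrics in K\"ahler classes with finite Nash entropy of some order greater than $n$ and with Ricci current bounded below. As recalled in \cite[\S1]{FGS}, these metrics have bounded potentials by the $L^\infty$-estimate for complex Monge--Amp\`ere equations. We make no other use of the entropy. Their main theorem \cite[Theorem 1.2]{FGS} is therefore the case $n=3$ of the following corollary.

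\begin{corollary}
Every $\omega\in\mathcal{RK}(X)$ induces a compact non-collapsed RCD space homeomorphic to $X$, whose singular points have volume density at most $1-\epsilon(n)$.
\end{corollary}

The proof in \cite{FGS} uses terminalization, smoothings of three-dimensional terminal singularities and several successive Gromov--Hausdorff limits. The closest earlier work is that of Guo--Song--Sturm \cite{GSS}, who proved the RCD property, the homeomorphism and the description of the regular set in all dimensions. They use smooth approximations whose negative Ricci curvature is bounded in $L\log L$, the Sobolev and heat kernel estimates of \cite{GPSS}, a second regularization, and spectral convergence. For the homeomorphism they adapt the density gap and tangent cone arguments of \cite{Sz1,Sz2,FGS}, using the K\"ahler current estimate of \cite{CCHSTT} and the holomorphic charts of Liu--Sz\'ekelyhidi \cite{LS}, which come from the Ricci flow.

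What is new here is the proof, which needs none of those results. It has three parts.

\begin{enumerate}
\item \emph{The RCD condition.} We bound the two halves of the Hessian separately. The bound on $\partial\dbar u$ involves no curvature, so it can be proved on complete metrics approximating $\omega$. The bound on the other half is a weighted Bochner--Kodaira identity for $\omega$ itself. The idea of using the K\"ahler structure to control the logarithm of a gradient, followed by a capacity argument, appears in \cite{GSS}. The passage from gradient bounds to the RCD condition is modelled on Honda \cite{Ho}.

\item \emph{The homeomorphism.} Distance functions lie in the complex Sobolev space of Dinh--Sibony \cite{DiS}, a space used by Vu \cite{V} for diameter estimates. We show that the Moser--Trudinger inequality \cite{DMV} for this space, together with volume comparison, forces the fibres of $\iota$ to be finite. No tangent cones or $\dbar$-estimates enter.

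\item \emph{The density gap.} We use the peak section method of Donaldson--Sun \cite{DS} and a degree argument in the spirit of \cite{CDS,LS}. The almost holomorphic section needed to start is obtained by putting $d^c$ of a local potential in Coulomb gauge at a well-chosen scale.
\end{enumerate}

The papers \cite{FGS,GSS} also bound the Hausdorff dimension of the singular set and prove partial $C^0$-estimates. We do not reprove those further results.

\section{Cut-off functions and the Schwarz lemma}

In this section we construct the cut-off functions used throughout the paper and prove Theorem \ref{thm1}(1). We may assume that $X$ is singular, so that $n\geq2$. After rescaling we may also assume that $\lambda\geq-1$. Unless otherwise indicated, norms and integrals are taken on $X^\circ$ with respect to $\omega$ and $\mu$. We write $\Box=\tr_\omega dd^c=\frac12\Delta$.

Let $\pi:Y\to X$ be a resolution obtained by blowing up over the singular set, with exceptional divisor $E=\bigcup E_i$. We identify $Y\setminus E$ with $X^\circ$ and omit $\pi^*$. There are rational numbers $b_i>0$ and hermitian metrics on $\mathcal O(E_i)$, with curvature forms $\Theta_i$, such that $\theta_Y=\theta-\sum b_i\Theta_i$ is K\"ahler on $Y$. If $\sigma_i$ is a suitably scaled section defining $E_i$, then
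\begin{equation}\label{rho}
\rho=\sum b_i\log|\sigma_i|^2\leq-1,\qquad \theta+dd^c\rho=\theta_Y\ \text{ on }X^\circ.
\end{equation}

\begin{lemma}\label{density}
There are $N,\delta>0$ with $Nb_i\in\mathbb Z$, and a quasi-plurisubharmonic function $\psi$ on $Y$, such that
$$\omega^n=e^{\varphi}f\,\theta_Y^n,\qquad f=e^{N\rho-\psi}\in L^{1+\delta}(Y,\theta_Y^n).$$
\end{lemma}

\begin{proof}
Let $\Omega$ be a smooth adapted volume measure on $X$. The Ricci bound gives $dd^c(\varphi-\log(\omega^n/\Omega))\geq-C\theta$ on $X^\circ$. Plurisubharmonic functions extend across the singular set of a normal space \cite{GR}, so this function is bounded above. Hence $\omega^n\geq c\Omega\geq c'e^{N\rho}\theta_Y^n$ for a large and divisible $N$.

The function $\psi$ defined on $X^\circ$ by the equation in the statement is therefore bounded above. It satisfies $dd^c\psi\geq-C\theta_Y$ by the Ricci bound, so it extends to $Y$.

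We have $f\in L^1$, since $\mu$ is finite. Locally $e^{N\rho}$ is comparable to $|h|^2$ with $h$ holomorphic. The strong openness theorem \cite{GZ} says that local integrability of $|h|^2e^{-\psi}$ implies that of $|h|^2e^{-(1+\delta)\psi}$ for some $\delta>0$. As $h$ is bounded, $f\in L^{1+\delta}$.
\end{proof}

We recall the Chern--Lu inequality. Let $\omega',\theta'$ be K\"ahler metrics such that $\ric(\omega')\geq-\gamma$ for a form $\gamma\geq0$ and the bisectional curvature of $\theta'$ is bounded above. Then $q=\tr_{\omega'}\theta'$ satisfies
\begin{equation}\label{CL}
\Box_{\omega'}\log q\geq-\tr_{\omega'}\gamma-Cq.
\end{equation}
The next lemma is a standard barrier estimate (cf.\ \cite{EGZ,GP}). It is the only place where we solve a Monge--Amp\`ere equation.

\begin{lemma}\label{poly}
There exist $A,C>0$ such that $\theta_Y\leq Ce^{-A\rho}\omega$ on $X^\circ$.
\end{lemma}

\begin{proof}
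Choose smooth functions $\psi_j\downarrow\psi$ with $dd^c\psi_j\geq-C\theta_Y$ \cite{BK}. Let $\ell_j=\log(e^{N\rho}+t_j)$, where $0<t_j\leq1$ and $t_je^{-\psi_j}\leq1/j$. Then $dd^c\ell_j\geq-N\theta$. The smooth functions $f_j=e^{\ell_j-\psi_j}$ satisfy $f_j\leq f+1$ and converge to $f$ locally uniformly on $X^\circ$. By the Aubin--Yau theorem there are K\"ahler metrics on $Y$ with
$$\omega_j=\theta+j^{-1}\theta_Y+dd^c\varphi_j,\qquad \omega_j^n=e^{\varphi_j}f_j\theta_Y^n.$$

Integrating gives $\sup\varphi_j\geq-C$ and, by Jensen's inequality, $\int_Y\varphi_jf_j\theta_Y^n\leq C$. Since $\varphi_j-\sup\varphi_j$ is bounded in every $L^q$ with $q<\infty$, we get $\sup\varphi_j\leq C$. The densities are thus bounded in $L^{1+\delta}$, and the uniform version of Ko\l odziej's estimate \cite{EGZ,DP} gives $|\varphi_j|\leq C$.

Let $q_j=\tr_{\omega_j}\theta_Y$. We have
$$\ric(\omega_j)\geq-\omega_j-C\theta_Y-(dd^c\ell_j+N\theta),\qquad \Box_{\omega_j}(\rho-\varphi_j)\geq q_j-n.$$
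By \eqref{CL}, for a large constant $A'$ independent of $j$,
$$\Box_{\omega_j}\big(\log q_j+\ell_j+A'(\rho-\varphi_j)\big)\geq q_j-C.$$
The function in parentheses attains its maximum in $X^\circ$, so it is at most $C$. Since $\ell_j\geq N\rho$, we obtain $\theta_Y\leq Ce^{-(N+A')\rho}\omega_j$.

It remains to show that $\varphi_j\to\varphi$ locally uniformly on $X^\circ$, for then this inequality passes to the limit. Fix $0<\epsilon<1/2$. The minimum of $\varphi_j-(1-\epsilon)\varphi-\epsilon\rho$ is attained in a compact subset of $X^\circ$ independent of $j$. At the minimum point $\omega_j\geq(1-\epsilon)\omega$, so there
$$\varphi_j-\varphi\geq n\log(1-\epsilon)+\log(f/f_j)\geq-C\epsilon$$
for large $j$. Hence $\varphi_j\geq\varphi+\epsilon\rho-C\epsilon$ on $X^\circ$. For $j>1/\epsilon$ the same argument applies with $\varphi$ and $\varphi_j$ interchanged, and the convergence follows.
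\end{proof}

\begin{lemma}\label{energy}
$d\rho\in L^2$.
\end{lemma}

\begin{proof}
Since $\varphi$ is bounded, the Bedford--Taylor products of $\omega$ on $Y$ do not charge $E$, and their masses are cohomological. By normality $\dim\pi(E_i)\leq n-2$, so
$$\int_{X^\circ}(\theta-\theta_Y)\wedge\omega^{n-1}=2\pi\sum b_i\int_{E_i}\theta^{n-1}=0.$$
The function $(\rho+t)_+=\max(\rho,-t)+t$ has compact support in $X^\circ$. Integrating by parts and using \eqref{rho} and the last identity, we get
\begin{align*}
\int_{\{\rho>-t\}}d\rho\wedge d^c\rho\wedge\omega^{n-1}
&=\int_{X^\circ}\max(\rho,-t)\,(\theta-\theta_Y)\wedge\omega^{n-1}\\
&\leq\int_Y|\rho|\,\theta_Y\wedge\omega^{n-1}.
\end{align*}
The last integral is finite by the Chern--Levine--Nirenberg inequality \cite[III.3]{De2}, as $\rho$ is quasi-plurisubharmonic. Now let $t\to\infty$.
\end{proof}

Fix a smooth nondecreasing function $\chi_0$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. For $t\geq1$ let $\eta_t=\chi_0(\rho/t)\in C_c^\infty(X^\circ)$. Cut-offs of this type are used in \cite{S,GPSS} to show that the singular set has zero capacity. We need the following stronger property.

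\begin{proposition}\label{cutoff}
For every nonnegative $s\in L^1$,
$$\lim_{t\to\infty}\int\log^2(e+s)\,|d\eta_t|^2=0.$$
\end{proposition}

\begin{proof}
The form $d\eta_t$ is supported in $\{-2t\leq\rho\leq-t\}$. On this set $|d\eta_t|\leq C|d\rho|/t$, and Lemma \ref{poly} gives $|d\rho|^2\leq Ce^{Bt}$ for a fixed $B>0$. Where $s\leq e^{2Bt}$, the integrand is at most $C|d\rho|^2$. Where $s>e^{2Bt}$, it is at most $Cs^{1/2}\log^2(e+s)\leq Cs$. The integral is therefore bounded by $C\int_{\{\rho\leq-t\}}(|d\rho|^2+s)$, which tends to zero by Lemma \ref{energy}.
\end{proof}

Let $W^{1,2}$ be the space of functions $u$ on $X^\circ$ with $u,du\in L^2$. Truncating, multiplying by $\eta_t$ and smoothing shows that
\begin{equation}\label{dense}
C_c^\infty(X^\circ)\text{ is dense in }W^{1,2},
\end{equation}
and that nonnegative functions have nonnegative approximations. We can now recover the estimate of \cite{CCHSTT} in our setting.

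\begin{corollary}\label{schwarz}
There exists $c>0$ such that $\omega\geq c\theta$.
\end{corollary}

\begin{proof}
Let $q=\tr_\omega\theta\in L^1$. The bisectional curvature of $\theta$ is bounded above, since $\theta$ is locally induced by an ambient K\"ahler metric. By \eqref{CL}, $\Box(\log q-A\varphi)\geq q-C$ for large $A$. Thus $v=(\log q-A\varphi-L)_+$ is subharmonic for large $L$, and $v\leq C\log(e+q)$. By Proposition \ref{cutoff},
$$\int\eta_t^2|dv|^2\leq4\int v^2|d\eta_t|^2\longrightarrow0.$$
So $v$ is constant, and $q$ is bounded.
\end{proof}

\section{$L^2$-estimates for the Hessian}

Let $F\in C_c^\infty(X^\circ)$. By the Lax--Milgram theorem and \eqref{dense}, the equation
\begin{equation}\label{resolvent}
2u-\Delta u=F\quad\text{on }X^\circ
\end{equation}
has a unique solution $u\in W^{1,2}$, and $u$ is smooth. This section is devoted to the following estimate.

\begin{proposition}\label{hessian}
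The solution of \eqref{resolvent} satisfies $\nabla^2u\in L^2$ and $du\in L^\infty$.
\end{proposition}

\begin{lemma}\label{mixed}
$\partial\dbar u\in L^2$.
\end{lemma}

\begin{proof}
By \eqref{rho}, the form
\begin{equation}\label{complete}
\hat\omega=\theta-dd^c\log(-\rho)=\Big(1-\frac1{|\rho|}\Big)\theta+\frac{\theta_Y}{|\rho|}+\frac{d\rho\wedge d^c\rho}{\rho^2}
\end{equation}
is a K\"ahler metric on $X^\circ$. It is complete, because $\log(-\rho)$ is proper and has bounded gradient.

For $0<\epsilon<1$, let $u_\epsilon$ be the Lax--Milgram solution of \eqref{resolvent} for the complete metric $\omega_\epsilon=\omega+\epsilon\hat\omega$. In this paragraph all norms refer to $\omega_\epsilon$. The energy identity and the equation bound $u_\epsilon$, $du_\epsilon$ and $\Delta u_\epsilon$ in $L^2$, uniformly in $\epsilon$. Put $\gamma=dd^cu_\epsilon$, so that
$$n(n-1)\,\gamma^2\wedge\omega_\epsilon^{n-2}=\big((\tr\gamma)^2-|\gamma|^2\big)\omega_\epsilon^n.$$
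Let $\chi$ have compact support, with $0\leq\chi\leq1$ and $|d\chi|\leq1$. By Stokes' theorem,
$$\int\chi^2\gamma^2\wedge\omega_\epsilon^{n-2}=-2\int\chi\,d\chi\wedge d^cu_\epsilon\wedge\gamma\wedge\omega_\epsilon^{n-2}.$$
The Cauchy--Schwarz inequality gives $\int\chi^2|\gamma|^2\leq C\int((\Delta u_\epsilon)^2+|du_\epsilon|^2)\leq C$. By completeness we may let $\chi\to1$.

As $\epsilon\to0$, interior elliptic estimates give a subsequence of $u_\epsilon$ converging locally smoothly to a solution $u_0$ of \eqref{resolvent} for $\omega$. By Fatou's lemma, $u_0\in W^{1,2}$ and $\partial\dbar u_0\in L^2$. By uniqueness, $u_0=u$.
\end{proof}

We write $\nabla=\nabla'+\nabla''$ for the decomposition of the covariant derivative by type.

\begin{lemma}\label{BK}
If $\alpha$ is a smooth $(1,0)$-form on $X^\circ$ with $\alpha,\nabla''\alpha\in L^2$, then $\nabla'\alpha\in L^2$.
\end{lemma}

\begin{proof}
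Let $s=|\alpha|^2$. Then $\partial s=P+Q$, where in a unitary frame
$$P_i=\sum_k(\nabla_i\alpha_k)\overline{\alpha_k},\qquad Q_i=\sum_k\alpha_k\overline{\nabla_{\bar i}\alpha_k}.$$
Commuting covariant derivatives gives
$$\operatorname{Re}\sum_i\nabla_{\bar i}(P_i-Q_i)=|\nabla'\alpha|^2-|\nabla''\alpha|^2+\ric(\alpha,\bar\alpha)\geq|\nabla'\alpha|^2-|\nabla''\alpha|^2-s.$$
For $\delta>0$ define
$$h(s)=\frac{\log(1+\delta s)}{\delta s},\qquad k(s)=h(s)+sh'(s)=\frac1{1+\delta s}.$$
Then $0<k\leq h\leq1$ and $h'\leq0$. We multiply the inequality above by $\eta_t^2h(s)$ and integrate by parts. The term in which the derivative falls on $h$ is
$$-h'\operatorname{Re}\langle P-Q,\partial s\rangle=-h'\big(|P|^2-|Q|^2\big)\leq-sh'|\nabla'\alpha|^2.$$
Therefore
$$\int\eta_t^2k|\nabla'\alpha|^2\leq\int\big(|\nabla''\alpha|^2+s\big)+2\int\eta_th\sqrt s\,\big(|\nabla'\alpha|+|\nabla''\alpha|\big)|\partial\eta_t|.$$
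Since $sh^2/k\leq C_\delta\log^2(e+s)$, the Cauchy--Schwarz inequality yields
$$\frac12\int\eta_t^2\frac{|\nabla'\alpha|^2}{1+\delta s}\leq\int\big(2|\nabla''\alpha|^2+s\big)+C_\delta\int\log^2(e+s)|d\eta_t|^2.$$
Let $t\to\infty$, using Proposition \ref{cutoff}, and then let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hessian}]
Lemmas \ref{mixed} and \ref{BK}, with $\alpha=\partial u$, give $\nabla^2u\in L^2$. Hence $v=|du|\in W^{1,2}$. Let $L>\sup|dF|$. Where $v>0$, the Bochner formula and Kato's inequality give $\Delta v\geq(2+\lambda)v-|dF|\geq v-L$. So $w=(v-L)_+\in W^{1,2}$ satisfies $\Delta w\geq w$ weakly on $X^\circ$. By \eqref{dense} we may test this against $w$, which gives $w=0$.
\end{proof}

\section{Proof of Theorem \ref{thm1}: the RCD structure}

We use the Bochner characterization of RCD spaces \cite{AGS,EKS,CM}. A complete separable length space with a finite measure of full support is $\RCD(\lambda,2n)$ if the following hold.
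\begin{enumerate}
\item[(a)] The Cheeger energy is quadratic.
\item[(b)] Every Sobolev function with $|du|\leq1$ has a $1$-Lipschitz representative.
\item[(c)] For all $u\in D(\Delta)$ with $\Delta u\in W^{1,2}$, and all nonnegative $\zeta\in D(\Delta)$ with $\zeta,\Delta\zeta\in L^\infty$,
\end{enumerate}
\begin{equation}\label{BE}
\frac12\int|du|^2\Delta\zeta\geq\int\zeta\Big(\frac{(\Delta u)^2}{2n}+\langle du,d\Delta u\rangle+\lambda|du|^2\Big).
\end{equation}

\begin{proposition}\label{rcd}
$(\hat X,d,\mu)$ is a non-collapsed $\RCD(\lambda,2n)$ space.
\end{proposition}

\begin{proof}
The set $X^\circ$ is open, dense and of full measure in $\hat X$. We have $C_c^\infty(X^\circ)\subset\operatorname{Lip}_b(\hat X)\subset W^{1,2}$, and the slope of a Lipschitz function equals $|du|$ almost everywhere. By \eqref{dense}, the Cheeger energy is the Dirichlet energy on $W^{1,2}$, which proves (a). If $|du|\leq1$, then $u$ is locally $1$-Lipschitz on $X^\circ$. Since $d$ is the length distance of $X^\circ$, (b) follows.

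For (c), suppose first that $F=2u-\Delta u$ lies in $C_c^\infty(X^\circ)$. By Proposition \ref{hessian}, $|du|^2\in W^{1,2}$, and the expression in parentheses in \eqref{BE} lies in $L^2$. The classical Bochner inequality gives \eqref{BE} for nonnegative $\zeta\in C_c^\infty(X^\circ)$, with the left side written as $-\frac12\int\langle d|du|^2,d\zeta\rangle$. By \eqref{dense} it holds for all nonnegative $\zeta\in W^{1,2}$.

In general, approximate $F$ in $W^{1,2}$ by $F_k\in C_c^\infty(X^\circ)$. The corresponding solutions of \eqref{resolvent} satisfy $u_k\to u$ and $\Delta u_k\to\Delta u$ in $W^{1,2}$, so \eqref{BE} passes to the limit.

Finally, the Bishop--Gromov inequality gives
\begin{equation}\label{lowervol}
\mu(B(p,r))\geq cr^{2n},\qquad 0<r\leq1,
\end{equation}
uniformly for $p$ in bounded sets. By the Vitali covering lemma, $\mathcal H^{2n}\ll\mu$. Thus $\mathcal H^{2n}(\hat X\setminus X^\circ)=0$ and $\mu=\mathcal H^{2n}$.
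\end{proof}

\section{Proof of Theorem \ref{thm1}: the homeomorphism}

Let $\beta=\frac12dd^c|z|^2$ be the Euclidean K\"ahler form on $\C^n$. We use the following Moser--Trudinger inequality of Dinh--Marinescu--Vu. It is \cite[Theorem 1.2]{DMV} for Lebesgue measure, combined with the Poincar\'e inequality and rescaled.

\begin{theorem}\label{MT}
There exist $\kappa,C>0$, depending only on $n$, with the following property. Let $g\in W^{1,2}(\B_{2r})$ satisfy $dg\wedge d^cg\leq T$ for a closed positive $(1,1)$-current $T$ of finite nonzero mass. If $\bar g_r$ is the mean of $g$ on $\B_{2r}$, then
$$r^{-2n}\int_{\B_r}\exp\Big(\frac{\kappa|g-\bar g_r|^2}{\tau(r)}\Big)\beta^n\leq C,\qquad \tau(r)=r^{2-2n}\int_{\B_{2r}}T\wedge\beta^{n-1}.$$
\end{theorem}

We will apply it to functions that are locally Lipschitz and satisfy $dg\wedge d^cg\leq T$ outside a proper analytic subset. Such a function has locally square integrable gradient, and the subset has real codimension at least two. So the function lies in $W^{1,2}_{loc}$, and the inequality holds everywhere as currents.

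\begin{lemma}\label{compact}
$\hat X$ is compact.
\end{lemma}

\begin{proof}
Fix $o\in X^\circ$ and let $g=d(o,\cdot)$. Then $dg\wedge d^cg\leq\omega$ on $X^\circ$. Theorem \ref{MT}, applied in finitely many charts of $Y$, gives $\int_Ye^{cg^2}\theta_Y^n<\infty$ for some $c>0$. By Lemma \ref{density} and H\"older's inequality,
$$\mu(\{g>D\})\leq Ce^{-c'D^2}.$$
On the other hand, if $g(y)=D+1$, then the Bishop--Gromov inequality gives
$$\mu(\{g>D\})\geq\mu(B(y,1))\geq ce^{-CD}\mu(B(y,D+2))\geq ce^{-CD}\mu(B(o,1)).$$
So $g$ is bounded. Finite-dimensional RCD spaces are proper, hence $\hat X$ is compact.
\end{proof}

Fix a projective embedding of $X$. By Corollary \ref{schwarz}, the identity of $X^\circ$ extends to a map $\iota:\hat X\to X$ that is Lipschitz for the ambient Fubini--Study distance. It is surjective by Lemma \ref{compact}.

\begin{lemma}\label{connected}
The fibres of $\iota$ are connected.
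\end{lemma}

\begin{proof}
By normality, each $x\in X$ has a decreasing basis of neighborhoods $U_k$ with $U_k\cap X^\circ$ connected. The closures of these sets in $\hat X$ form a decreasing sequence of compact connected sets. Their intersection is $\iota^{-1}(x)$.
\end{proof}

\begin{proposition}\label{finite}
The fibres of $\iota$ are finite.
\end{proposition}

\begin{proof}
Fix $x\in X$. By the local parametrization theorem there are a neighborhood $U$ of $x$ and a finite surjective holomorphic map $\Pi:U\to\B_1$ with $\Pi^{-1}(0)=\{x\}$. Let $m$ be its degree. We may assume that $\omega=dd^c\phi$ on $U$ with $\phi$ bounded. Choose a proper analytic subset $Z\subset\B_1$ outside which $\Pi$ is an unramified covering with fibres in $X^\circ$. For $p\in\iota^{-1}(x)$ and $z\in\B_1\setminus Z$, put
$$\Phi(z)=\sum_{\Pi(y)=z}\phi(y),\qquad g_p(z)=\min_{\Pi(y)=z}d(p,y).$$
The function $\Phi$ extends to a bounded plurisubharmonic function on $\B_1$. Almost everywhere, $dg_p$ is the differential of $d(p,\cdot)$ along one of the sheets. Hence
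$$dg_p\wedge d^cg_p\leq T:=dd^c\Phi.$$
Fix $\epsilon>0$. We show in two steps that $g_p\leq3\epsilon$ on most of $\B_r$ when $r$ is small.

\smallskip
\noindent\emph{Step 1: $g_p$ is almost constant.} The Lelong ratio $\tau(r)$ of $T$ is nondecreasing. Since $\Phi$ is bounded, Jensen's formula gives $\int_0^{1/4}\tau(t)\,dt/t<\infty$. Therefore
$$\tau(r)|\log r|\leq2\int_r^{\sqrt r}\tau(t)\frac{dt}{t}\longrightarrow0\qquad\text{as }r\to0.$$
Let $\bar g_r$ be the mean of $g_p$ on $\B_{2r}$. Theorem \ref{MT} now gives
\begin{equation}\label{bad}
\big|\{z\in\B_r:|g_p-\bar g_r|>\epsilon\}\big|\leq Ce^{-\kappa\epsilon^2/\tau(r)}=O(r^K)\quad\text{for every }K.
\end{equation}

\smallskip
\noindent\emph{Step 2: the constant is small.} Write $(\Pi\circ\pi)^*\beta^n=\mathcal J\theta_Y^n$. Locally $\mathcal J$ is comparable to the squared modulus of a nonzero holomorphic function, so $\mathcal J^{-\delta'}$ is integrable over $\pi^{-1}\Pi^{-1}(\B_{1/2})$ for some $\delta'>0$. By Lemma \ref{density} and two applications of H\"older's inequality, there are $\gamma_1,\gamma_2>0$ such that
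$$\mu(W)\leq C\Big(\int_W\theta_Y^n\Big)^{\gamma_1}\leq C\Big(\int_W\mathcal J\theta_Y^n\Big)^{\gamma_2}\leq C|\Pi(W)|^{\gamma_2}$$
for every open $W\subset X^\circ\cap\Pi^{-1}(\B_{1/2})$.

Take $W=B(p,cr)\cap X^\circ$. Since $\iota$ is Lipschitz, $\Pi(W)\subset\B_r$ for a small fixed $c>0$ and all small $r$. By \eqref{lowervol}, $|\Pi(W)|\geq c'r^{2n/\gamma_2}$. So for small $r$ the set $\Pi(W)\setminus Z$ is not contained in the set in \eqref{bad}. As $g_p\leq cr$ on $\Pi(W)\setminus Z$, we get $\bar g_r\leq2\epsilon$. Consequently
\begin{equation}\label{most}
\big|\{z\in\B_r:g_p>3\epsilon\}\big|=o(|\B_r|).
\end{equation}

\smallskip
Suppose now that $\iota^{-1}(x)$ contains distinct points $p_0,\dots,p_m$. Choose $\epsilon$ so that their mutual distances exceed $6\epsilon$. By \eqref{most} there is $z\notin Z$ with $g_{p_i}(z)\leq3\epsilon$ for all $i$. Then $\Pi^{-1}(z)$ has at least $m+1$ points, which is impossible.
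\end{proof}

By Lemma \ref{connected} and Proposition \ref{finite}, $\iota$ is a continuous bijection between compact Hausdorff spaces. Together with Corollary \ref{schwarz}, Proposition \ref{rcd} and Lemma \ref{compact}, this proves Theorem \ref{thm1}. From now on we identify $\hat X$ with $X$.

\section{Proof of Theorem \ref{thm2}}

\subsection{Local estimates}

Suppose that $\ric(\omega)\geq-\omega$ and $\mu(B(p,1))\geq v_0>0$, and write $B(r)=B(p,r)$. We use two standard facts about RCD spaces. Moser iteration applies to weak subsolutions, by volume doubling and the Poincar\'e inequality. Also, a locally Sobolev function with constant Laplacian is locally Lipschitz \cite{J}.

\begin{lemma}\label{local}
Let $0<r<r'$.
\begin{enumerate}
\item Let $u$ be smooth on $B(r')\cap X^\circ$ with $\Delta u$ constant. If $u$ is locally bounded in $B(r')$, or is the restriction of an element of $W^{1,2}$, then $u$ is locally Lipschitz in $B(r')$.
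\item Let $\xi$ be a smooth section of a bundle with a metric connection over $B(r')\cap X^\circ$. Suppose that $|\xi|$ is locally bounded in $B(r')$ and that $\Box|\xi|^2\geq|\nabla\xi|^2-\Lambda|\xi|^2$. Then
$$\sup_{B(r)}|\xi|+\|\nabla\xi\|_{L^2(B(r))}\leq C(n,r,r',\Lambda,v_0)\,\|\xi\|_{L^2(B(r'))}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the Caccioppoli inequality with the cut-off $\chi\eta_t$, where $\chi$ is Lipschitz with compact support in $B(r')$. For locally bounded $u$ or $\xi$, the terms containing $d\eta_t$ tend to zero. This gives the $L^2$ bound on $\nabla\xi$, and shows that $u$ and $|\xi|^2$ lie in $W^{1,2}_{loc}(B(r'))$. By \eqref{dense}, the equation for $u$ and the inequality $\Box|\xi|^2\geq-\Lambda|\xi|^2$ hold weakly on all of $B(r')$. The two facts above finish the proof.
\end{proof}

By the Bochner formula, the differential inequality in (2) holds for harmonic functions and Hodge-harmonic $1$-forms. It also holds for $s$ and $\nabla s$ when $s$ is a holomorphic section of a line bundle with curvature $\omega$, since
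$$\Box|s|^2=|\nabla s|^2-n|s|^2,\qquad \Box|\nabla s|^2\geq|\nabla\nabla s|^2-(n+3)|\nabla s|^2.$$

\subsection{The choice of scale and gauge}

Suppose that Theorem \ref{thm2} fails. Then there are $n$-dimensional pairs $(X_j,\omega_j)$ and points $p_j\in X_j\setminus X_j^\circ$ with $\nu(p_j)>1-1/j$. Fix $R>10$, to be chosen later depending only on $n$. We write $B(r)=B(p_j,r)$ and pass to subsequences without comment.

Choose a Stein neighborhood $U_j$ of $p_j$ on which $\omega_j=dd^c\phi_j$ with $\phi_j$ bounded. By Lemma \ref{local}(1), $\phi_j$ is locally Lipschitz. For small $r$ define
$$e_j(r)=1+r^{-n-1}\inf_{g\in W^{1,2}}\|d^c\phi_j-dg\|_{L^2(B(r))}.$$
This is invariant under the rescaling $(\omega_j,\phi_j,r)\mapsto(k\omega_j,k\phi_j,\sqrt k\,r)$.

There are arbitrarily small $r$ with $e_j(2r)\leq2e_j(r)$. Otherwise $e_j(2^{-i}r)\to0$ as $i\to\infty$ for small $r$, whereas $e_j\geq1$. We choose such an $r$, sufficiently small, and rescale it to $R$. We may then assume that $B(j)\Subset U_j$ and
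\begin{equation}\label{scale}
e_j(2R)\leq2e_j(R),\quad \ric(\omega_j)\geq-j^{-3}\omega_j,\quad \mu(B(j))\geq(1-1/j)|\B_j|.
\end{equation}

By volume rigidity \cite{DG}, the spaces $(X_j,p_j)$ converge to $\R^{2n}$ in the pointed measured Gromov--Hausdorff sense. The convergence is realized on $B(3R)$ by harmonic splitting maps \cite{CC,BNS}. These are harmonic maps $w_j:B(3R)\to\R^{2n}$ with $w_j(p_j)=0$ and $|dw_j|\leq C$. They converge uniformly to the Euclidean coordinates and satisfy
$$\int_{B(3R)}\Big(|\nabla dw_j|^2+\sum_{k,l}\big|\langle dw_j^k,dw_j^l\rangle-\delta_{kl}\big|\Big)\longrightarrow0.$$

The complex structure $J$ is parallel. By the Poincar\'e inequality, the matrices $\langle Jdw_j^k,dw_j^l\rangle$ therefore converge in $L^2(B(2R))$ to a constant matrix, which is orthogonal and skew. We use it to identify $\R^{2n}$ with $\C^n$. Then
\begin{equation}\label{almosthol}
\dbar w_j\to0,\qquad w_j^*\beta-\omega_j\to0\qquad\text{in }L^2(B(2R)).
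\end{equation}

\begin{lemma}\label{gauge}
There are smooth real functions $\gamma_j$ on $B(R)\cap X_j^\circ$ such that
$$\big\|d^c\big(\phi_j-\tfrac12|w_j|^2\big)-d\gamma_j\big\|_{L^2(B(R))}\longrightarrow0.$$
\end{lemma}

\begin{proof}
Choose $g_j\in W^{1,2}$ with $\|d^c\phi_j-dg_j\|_{L^2(B(2R))}\leq(2R)^{n+1}e_j(2R)$. Minimizing this norm over $g_j+W_0^{1,2}(B(2R))$, we may assume that $d^c\phi_j-dg_j$ is coclosed on $B(2R)\cap X_j^\circ$. On a K\"ahler manifold $d^*d^c\phi_j=0$. So $g_j$ is harmonic, and it is locally Lipschitz in $B(2R)$ by Lemma \ref{local}(1). Put
$$c_j=1/e_j(R)\in(0,1],\qquad a_j=c_j(d^c\phi_j-dg_j),$$
and assume that $c_j\to c$.

We have $da_j=c_j\omega_j$ and $d^*a_j=0$, so $a_j$ is Hodge-harmonic. By \eqref{scale}, it is bounded in $L^2(B(2R))$. Lemma \ref{local}(2) then bounds $a_j$ in $L^\infty$ and $\nabla a_j$ in $L^2$ on $B(3R/2)$. The pairings of $a_j$ with the real components of $dw_j$ are thus bounded in $L^\infty\cap W^{1,2}$ on this ball. By the Rellich theorem for converging RCD spaces \cite{AH}, they converge strongly in $L^2$ to the coefficients of a bounded $1$-form $a$ on $\B_{3R/2}$. In other words, for $r<3R/2$ and every smooth $1$-form $a'$ on $\B_{3R/2}$,
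\begin{equation}\label{strong}
\|a_j-w_j^*a'\|_{L^2(B(r))}\longrightarrow\|a-a'\|_{L^2(\B_r)}.
\end{equation}

Let $\xi$ be a smooth $(2n-2)$-form and $\zeta$ a smooth function, both compactly supported in $\B_{3R/2}$. Stokes' theorem, justified by the cut-offs $\eta_t$, gives
$$\int a_j\wedge w_j^*d\xi=c_j\int\omega_j\wedge w_j^*\xi,\qquad \int\langle a_j,w_j^*d\zeta\rangle=0$$
for large $j$. By \eqref{almosthol} and \eqref{strong}, $da=c\beta$ and $d^*a=0$ in the sense of distributions. Hence $a=\frac c2d^c|z|^2+dG$ for a smooth harmonic function $G$. Taking $a'=a$ in \eqref{strong} and using \eqref{almosthol}, we get
\begin{equation}\label{limit}
\big\|c_j(d^c\phi_j-dg_j)-d(G\circ w_j)-\tfrac c2\,d^c|w_j|^2\big\|_{L^2(B(R))}\longrightarrow0.
\end{equation}

The function $\gamma_j=g_j+c_j^{-1}G\circ w_j$ on $B(R)$ extends to an element of $W^{1,2}$. If $c=0$, then \eqref{limit} and the definition of $e_j$ give $1-c_j=c_j(e_j(R)-1)\to0$, which is absurd. So $c>0$, and we divide \eqref{limit} by $c_j$.
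\end{proof}

\subsection{The holomorphic chart}

We drop the index $j$. From here on, $C$ depends only on $n$, and $\epsilon_R$ denotes positive quantities depending only on $n$ and $R$ that tend to zero as $R\to\infty$. All estimates are asserted for $j$ sufficiently large, given $R$.

Give the trivial line bundle on $U$ the metric $e^{-\phi}$. On $B(R)\cap X^\circ$ define
$$\sigma=\exp\big(\tfrac12\phi-\tfrac14|w|^2+\sqrt{-1}\,\gamma\big).$$
Then $|\sigma|^2e^{-\phi}=e^{-|w|^2/2}$. The $(0,1)$-part of the form in Lemma \ref{gauge} is $\sqrt{-1}\,\sigma^{-1}\dbar\sigma$, so $\dbar\sigma\to0$ in $L^2(B(R),e^{-\phi}\mu)$.

Let $w^1,\dots,w^n$ now be the complex components of $w$, and let $w^0=1$. Let $\chi$ be a standard cut-off function of $|w|$, equal to $1$ where $|w|\leq R-2$ and to $0$ where $|w|\geq R-1$. By \eqref{almosthol} and the Gaussian decay,
$$\|\dbar(\chi w^k\sigma)\|_{L^2(e^{-\phi}\mu)}\leq\epsilon_R,\qquad k=0,\dots,n.$$

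The manifold $U\cap X^\circ$ carries a complete K\"ahler metric. Indeed, we can add to \eqref{complete} the form $dd^c(u^2)$, where $u\geq0$ is a smooth plurisubharmonic exhaustion of $U$. Moreover $dd^c\phi+\ric(\omega)\geq\frac12\omega$. Under these two conditions, the H\"ormander--Demailly theorem \cite{De1} solves $\dbar v=\alpha$ for every $\dbar$-closed $(0,1)$-form $\alpha\in L^2(e^{-\phi}\mu)$, with $\|v\|^2\leq2\|\alpha\|^2$. We obtain holomorphic functions
$$s_k=\chi w^k\sigma-v_k,\qquad \|v_k\|_{L^2(e^{-\phi}\mu)}\leq\epsilon_R.$$
They extend to $U$ by normality.

Since $s_0$ and $\phi$ are locally Lipschitz, $\nabla s_0=\partial s_0-s_0\partial\phi$ is locally bounded. Applying Lemma \ref{local}(2) to $s_0$ and then to $\nabla s_0$ shows that the gradient of $|s_0|e^{-\phi/2}$ is at most $C$ on $B(5)$. This function is within $\epsilon_R$ of $e^{-|w|^2/4}$ in $L^2(B(5))$. For large $R$ it follows that
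$$|s_0|e^{-\phi/2}\geq C^{-1}\quad\text{on }B(4).$$

Thus $F=(s_1/s_0,\dots,s_n/s_0)$ is holomorphic on $B(4)$. The functions
$$F^k-w^k=\frac{w^kv_0-v_k}{s_0}$$
are harmonic and have $L^2$ norm at most $\epsilon_R$ there. Applying Lemma \ref{local} to them and to their differentials gives
\begin{equation}\label{close}
|F-w|+|dF-dw|\leq\epsilon_R\quad\text{on }B(3).
\end{equation}
In particular, $\big||F|-d(p,\cdot)\big|\leq\epsilon_R$ on $B(3)$.

Let $W$ be the component of $\{y\in B(2):|F(y)|<1\}$ containing $p$. Then $W\subset B(1+\epsilon_R)\Subset B(2)$, so $F:W\to\B_1$ is proper. Its fibres are compact analytic subsets of the Stein space $U$, hence finite. So $F$ is a branched covering of some degree $m\geq1$. By \eqref{close}, \eqref{almosthol} and volume convergence,
$$m|\B_1|=\int_{W\cap X^\circ}\frac{F^*\beta^n}{n!}\leq\int_{B(1+\epsilon_R)\cap X^\circ}\frac{F^*\beta^n}{n!}\leq|\B_1|+\epsilon_R.$$

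We fix $R=R(n)$ so large that this forces $m=1$. A finite holomorphic map of degree one between normal spaces is biholomorphic. Hence $p_j\in X_j^\circ$ for large $j$, a contradiction. This proves the density gap. Metric regular points have density one and points of $X^\circ$ are metric regular, so Theorem \ref{thm2} follows. \qed

\end{document}
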